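\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,latexsym}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}

\def\Proof{{\sl Proof.}\ }
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lmn}{\operatorname{lm}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\gi}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\title[On the Specht problem for Novikov algebras]{On the Specht problem for Novikov algebras of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} We show that solvable Novikov algebras over any field of characteristic $p>0$ admit an infinite independent system of identities. Over an infinite field of characteristic $p$ we determine all varieties of Novikov algebras with the Specht property. There is a Novikov algebra $A$ of dimension $2p$, without a finite basis of identities, such that a variety has the Specht property if and only if one of its multilinear identities fails in $A$. It follows that there is exactly one limit variety. We also prove that over an infinite field every system of Novikov identities in finitely many variables is finitely based.
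\end{abstract}

\section{Introduction}

A vector space $N$ over a field $K$ with a bilinear product $\circ$ is a {\em Novikov} algebra if
\[
(x,y,z)=(y,x,z),\qquad (x\circ y)\circ z=(x\circ z)\circ y
\]
for all $x,y,z\in N$, where $(x,y,z)=(x\circ y)\circ z-x\circ(y\circ z)$. These algebras come from the work of I.M. Gelfand and I.Ya. Dorfman \cite{GD} on Hamiltonian operators and of A.A. Balinskii and S.P. Novikov \cite{BN} on Poisson brackets of hydrodynamic type.

A large part of their general theory deals with identities of nilpotency and solvability. Put $N^{[1]}=N^{(0)}=N$, $N^{[m+1]}=N^{[m]}\circ N$, and $N^{(m+1)}=N^{(m)}\circ N^{(m)}$. The right powers $x^{[m]}$ of an element are defined in the same way. In 2006 A.S. Dzhumadil'daev and K.M. Tulenbaev \cite{DzT} deduced right nilpotency from the identity $x^{[m]}=0$ in characteristic $0$ or $p>m$. In 2020 I. Shestakov and Z. Zhang \cite{ShZh} showed that right nilpotency and solvability coincide for Novikov algebras. U. Umirbaev and V. Zhelyabin \cite{UZh} proved that solvability passes from the $0$-component of a grading by a finite abelian group to the whole algebra when the order of the group is invertible in $K$. Together with K. Tulenbaev \cite{TUZh}, they showed that the commutator ideal of a Lie-solvable Novikov algebra of characteristic $\neq 2$ is right nilpotent.

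The basic question about arbitrary identities is the Specht problem. A variety of algebras has the {\em Specht property} if it and all its subvarieties have finite bases of identities. A variety without a finite basis is a {\em limit} variety if all its proper subvarieties have finite bases. In 1987 A.R. Kemer \cite{Kemer87} established the Specht property for associative algebras of characteristic $0$. In characteristic $p$ it fails, as A.Ya. Belov \cite{Belov}, A.V. Grishin \cite{Grishin}, and V.V. Shchigolev \cite{Shch} showed in 1999, although it survives for identities in finitely many variables over an infinite field \cite{Kemer90}. For Lie algebras of characteristic $p$ counterexamples were found by M.R. Vaughan-Lee \cite{VL} and V. Drensky \cite{Dr74}. A recent account of the subject is given in \cite{Dr26}.

In 2022 V. Dotsenko, N. Ismailov, and U. Umirbaev \cite{DIU} solved the Specht problem for Novikov algebras of characteristic $0$ in the affirmative. They also proved that every system of {\em multilinear} Novikov identities over any field is finitely based. In the wider class of one-sided symmetric algebras, N. Ismailov and U. Umirbaev \cite{IU} found a finite dimensional algebra without a finite basis of identities. To our knowledge, the Specht problem for Novikov algebras of characteristic $p$ has remained open.

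In this paper we solve this problem. First we show that the answer is negative over every field of characteristic $p>0$, already for solvable algebras (Theorem \ref{t1}). Over an infinite field we then find exactly where the Specht property fails. Let $A$ be the algebra with the basis $\ep^i\eta^j$, where $0\leq i\leq p-1$ and $0\leq j\leq 1$, and with the product
\[
\ep^i\eta^j\circ\ep^k\eta^l=(k+l)\,\ep^{i+k}\eta^{j+l},\qquad \ep^p=\eta^2=0.
\]
This solvable Novikov algebra of dimension $2p$ has no finite basis of identities (Theorem \ref{t2}). Our main result (Theorem \ref{t3}) is that a variety of Novikov algebras has the Specht property if and only if it satisfies a multilinear identity which fails in $A$. Consequently, there is a unique limit variety of Novikov algebras, and we give an algebra generating it. The criterion is easy to apply. For example, the variety defined by $N^{[m]}=0$ has the Specht property if and only if $m\leq p+1$, and the variety defined by $N^{(m)}=0$ has it if and only if $2^{m-1}\leq p$. Finally, we prove that every system of Novikov identities in finitely many variables is finitely based (Theorem \ref{t4}), which is an analogue of \cite{Kemer90}. Theorems \ref{t2}--\ref{t4} are proved for infinite fields only, and we do not know their counterparts over finite fields.

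As in \cite{DIU}, we work in the differential realization of the free Novikov algebra due to A.S. Dzhumadil'daev and C. L\"ofwall \cite{DL}. Encoding multilinear differential polynomials by ordinary polynomials is a standard device; for Novikov algebras compare \cite{MLU,DIU}. The use of well-quasi-orders in finite basis problems goes back to G. Higman \cite{Higman} and D.E. Cohen \cite{Cohen}. Our counterexample is built from $p$th powers, which also play a role in the associative counterexamples mentioned above.

Section 2 contains the necessary facts on free Novikov algebras. In Section 3 we study the algebra $A$ and define the limit variety. Theorems \ref{t1} and \ref{t2} are proved in Section 4. Sections 5 and 6 contain the proof of Theorem \ref{t3}, and Section 7 contains the proof of Theorem \ref{t4}.

\section{Free Novikov algebras}

Throughout the paper $K$ is a field of characteristic $p>0$. If $C$ is a commutative associative algebra with a derivation $\partial$, then the product $u\circ v=u\,\partial(v)$ turns $C$ into a Novikov algebra \cite{GD}. We denote it by $C^\circ$. Juxtaposition always means the commutative product.

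Let $X=\{x_1,x_2,\ldots\}$. Elements of $X$ will be called variables and will also be denoted by $x,y,z$, possibly with indices. Let $R$ be the polynomial algebra in the indeterminates $x^{(a)}$, where $x\in X$ and $a\geq 0$, with the derivation $\partial x^{(a)}=x^{(a+1)}$. We write $x=x^{(0)}$ and $x'=x^{(1)}$. Every monomial of $R$ is a product of {\em factors} $x^{(a)}$, and factors are always counted with multiplicity. The number $a$ is the {\em order} of the factor. A factor is {\em plain} if $a=0$ and {\em differentiated} otherwise. A product of plain factors is a {\em plain monomial}.

Define the {\em weight} of a monomial additively by $\wt x^{(a)}=a-1$. Only plain factors have negative weight. Hence
\begin{equation}\label{f1}
\begin{array}{c}
\text{a monomial of weight $-e\leq 0$ is the product of a plain monomial}\\
\text{of degree $e$ and a monomial of weight $0$.}
\end{array}
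\end{equation}

Let $F$ be the span of all monomials of weight $-1$, and let $F_n$ be the span of those which involve only $x_1,\ldots,x_n$. By a theorem of Dzhumadil'daev and L\"ofwall \cite{DL} (see also \cite{BCZ,DIU}), the subalgebras $F$ and $F_n$ of $R^\circ$ are the free Novikov algebras on $X$ and on $x_1,\ldots,x_n$, respectively. Thus Novikov identities are elements of $F$, and their values on $C^\circ$ are obtained by substitution into differential polynomials.

A {\em T-ideal} of $F$ or $F_n$ is an ideal stable under all endomorphisms. Varieties of Novikov algebras correspond to T-ideals of $F$, and a variety is finitely based when its T-ideal is finitely generated as a T-ideal.

\begin{lm}\label{l1} Every ideal of $F$ is stable under multiplication by monomials of weight $0$. The same holds for $F_n$ and monomials in $x_1,\ldots,x_n$.
\end{lm}
\Proof An ideal is stable under multiplication by $\partial u$ for every $u$ of weight $-1$. A monomial of weight $0$ is a product of monomials $z_1\ldots z_{a-1}x^{(a)}$ with $a\geq 1$. So it suffices to express these as polynomials in elements $\partial u$. For $a=1$ we have $x'=\partial x$. For $a\geq 2$ we have
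\[
z_1\ldots z_{a-1}x^{(a)}=\partial\big(z_1\ldots z_{a-1}x^{(a-1)}\big)-\sum_{j=1}^{a-1}z_j'\cdot z_1\ldots\widehat{z_j}\ldots z_{a-1}x^{(a-1)},
\]
and induction on $a$ applies. $\Box$

For $P=\sum c_\alpha\la_1^{\alpha_1}\ldots\la_n^{\alpha_n}\in K[\la_1,\ldots,\la_n]$ and variables $y_1,\ldots,y_n$, not necessarily distinct, put
\[
P\langle y_1,\ldots,y_n\rangle=\sum c_\alpha y_1^{(\alpha_1)}\ldots y_n^{(\alpha_n)}.
\]
A multilinear element $g(x_1,\ldots,x_n)\in F$ has the form $\widehat g\langle x_1,\ldots,x_n\rangle$ for a unique homogeneous polynomial $\widehat g$ of degree $n-1$, the {\em symbol} of $g$. If $u_1,\ldots,u_n\in C$ and $\partial u_i=j_iu_i$ with $j_i\in K$, then
\begin{equation}\label{f2}
g(u_1,\ldots,u_n)=\widehat g(j_1,\ldots,j_n)\,u_1\ldots u_n.
\end{equation}

Let $f(x_1,\ldots,x_n)\in F$ be multihomogeneous, and let $\widetilde f$ be its complete linearization. Replace each $x_i$ by a sum of new variables. The multihomogeneous components of the result are the {\em partial linearizations} of $f$. If such a component $\varphi(y_1,\ldots,y_r)$ has degree $n_j$ in $y_j$, then
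\begin{equation}\label{f3}
n_1!\ldots n_r!\,\varphi(y_1,\ldots,y_r)=\widetilde f(y_1,\ldots,y_1,\ldots,y_r,\ldots,y_r),
\end{equation}
where $y_j$ is repeated $n_j$ times.

If $K$ is infinite, then every T-ideal is spanned by multihomogeneous elements. Together with $f$ it contains all coefficients of $f(\ldots,x_i+tu,\ldots)$, regarded as a polynomial in $t$, for any element $u$ of the free algebra. In particular, T-ideals of $F$ are closed under linearization.

\section{The algebra $A$ and the variety $\LL$}

Consider the commutative algebra $K[\ep,\eta]/(\ep^p,\eta^2)$ with the derivation defined by $\partial\ep=\ep$ and $\partial\eta=\eta$. The corresponding Novikov algebra is the algebra $A$ of the Introduction. Its nonzero monomials have degrees $0,1,\ldots,p$, and $\partial$ multiplies a monomial by its degree.

\begin{lm}\label{l2} A multilinear element $g(x_1,\ldots,x_n)\in F$ is an identity of $A$ if and only if $\widehat g(j_1,\ldots,j_n)=0$ for all nonnegative integers $j_1,\ldots,j_n$ with $j_1+\ldots+j_n\leq p$.
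\end{lm}
\Proof By (\ref{f2}), it suffices to notice that monomials of degrees $j_1,\ldots,j_n$ with a nonzero product exist exactly when $j_1+\ldots+j_n\leq p$. Such monomials can be chosen with the product dividing $\ep^{p-1}\eta$. $\Box$

Let $\mathcal Z$ be the commutative associative algebra without unit generated by $\zeta_1,\zeta_2,\ldots$ with the relations $\zeta_i^2=0$. Its basis consists of the products $\zeta_T=\prod_{i\in T}\zeta_i$ over nonempty finite sets $T$. The Novikov algebra $A\otimes\mathcal Z$ is a commutative analogue of the Grassmann envelope. Denote by $\LL$ the variety which it generates.

\begin{lm}\label{l3} A multihomogeneous element $f\in F$ is an identity of $\LL$ if and only if $\widetilde f$ is an identity of $A$.
\end{lm}
\Proof Substitute sums of elements $u\otimes\zeta_T$ for the variables of $f$. Since $\zeta_T^2=0$, only those terms survive in which each summand is used at most once. These terms are values of $\widetilde f$ on $A$ tensored with elements of $\mathcal Z$. This proves sufficiency. Conversely, if $f$ has degree $n_i$ in $x_i$, substitute $x_i=\sum_{l=1}^{n_i}u_{il}\otimes\zeta_{il}$, where the $\zeta_{il}$ are distinct generators of $\mathcal Z$. The result is $\widetilde f(u_{11},u_{12},\ldots)\otimes\prod\zeta_{il}$. $\Box$

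\begin{co}\label{c1} Let $K$ be infinite. A variety $\MM$ of Novikov algebras contains $\LL$ if and only if all multilinear identities of $\MM$ hold in $A$. In particular, $\LL$ is contained in the variety generated by $A$.
\end{co}
\Proof The identities of $\MM$ are spanned by multihomogeneous ones and are closed under linearization. Now apply Lemma \ref{l3}. $\Box$

\section{Varieties without a finite basis of identities}

For $a\geq 1$ put $k_a=p(a-1)+1$ and
\[
f_a=\big(x^{(a)}\big)^p\,z_1z_2\ldots z_{k_a},
\]
where $x,z_1,\ldots,z_{k_a}$ are distinct variables. This monomial has weight $-1$ and degree $pa+1$, so $f_a\in F$. For instance, $f_1=(\ldots((z_1\circ x)\circ x)\ldots)\circ x$ with $p$ copies of $x$.

Fix $a$ and put $k=k_a$. Consider the algebra
\[
C=K[\ep,\zeta_1,\ldots,\zeta_k]/(\ep^{p+1},\zeta_1^2,\ldots,\zeta_k^2),\qquad \partial\ep=\ep,\quad \partial\zeta_i=0.
\]
Since $\partial C\subseteq\ep C$, the space
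\[
S=K\zeta_1+\ldots+K\zeta_k+\ep C
\]
is a subalgebra of $C^\circ$. If $w\in\ep^pC$, then $\partial w=pw=0$ and $w\,\partial C=0$. Hence every subspace of $\ep^pC$ is an ideal of $S$. Let $W$ be the span of the monomials $\ep^p\zeta_T$ with $|T|<k$, including $\ep^p$. Put
\[
B_a=S/W.
\]

\begin{lm}\label{l4} We have $B_a^{[p+2]}=0$. The algebra $B_a$ satisfies $f_b=0$ if and only if $b\neq a$.
\end{lm}
\Proof The first statement follows from $(\partial C)^{p+1}=0$. Next,
\[
f_a(\ep,\zeta_1,\ldots,\zeta_k)=\ep^p\zeta_1\ldots\zeta_k\notin W.
\]
Let $b\neq a$ and $u,v_1,\ldots,v_{k_b}\in S$. The element $\partial^bu$ lies in $\ep C$, and $\ep$ is the only monomial of $\ep C$ with a nonzero $p$th power. Therefore $(\partial^bu)^p\in K\ep^p$. Each $v_i$ is congruent modulo $\ep C$ to a linear form in $\zeta_1,\ldots,\zeta_k$. So $f_b(u,v_1,\ldots,v_{k_b})$ is a linear combination of monomials $\ep^p\zeta_T$ with $|T|=k_b\neq k$. It lies in $W$. $\Box$

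\begin{theor}\label{t1} Let $K$ be any field of characteristic $p>0$. None of the identities $f_a=0$, $a\geq 1$, follows from the others in the variety of Novikov algebras $N$ with $N^{[p+2]}=0$. Consequently, this variety does not have the Specht property, and it has at least a continuum of subvarieties.
\end{theor}
\Proof By Lemma \ref{l4}, the algebra $B_a$ separates $f_a$ from the other identities. Hence different sets of the identities $f_a$ define different subvarieties, and an infinite set defines a subvariety without a finite basis. $\Box$

\begin{lm}\label{l5} The algebra $B_a$ satisfies every multihomogeneous identity $f$ of $\LL$ whose degree is different from $pa+1$.
\end{lm}
\Proof Every value of $f$ on $S$ is a linear combination of elements $\varphi(m_1,\ldots,m_r)$, where $\varphi$ is a partial linearization of $f$, of degree $n_j\geq 1$ in its $j$th variable, and $m_1,\ldots,m_r$ are monomials of $S$. These monomials are eigenvectors of $\partial$. So $\varphi(m_1,\ldots,m_r)$ is a scalar multiple of $m=m_1^{n_1}\ldots m_r^{n_r}$, and we may assume that $m\neq 0$.

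Suppose that all $n_j<p$. By (\ref{f3}) and (\ref{f2}), a nonzero multiple of $\varphi(m_1,\ldots,m_r)$ equals $m$ times the value of the symbol of $\widetilde f$ at the list of the $\ep$-degrees of the $m_j$, with repetitions. The sum of this list is at most $p$. This value is zero by Lemmas \ref{l2} and \ref{l3}.

Suppose that $n_1\geq p$. Then $m\neq 0$ forces $m_1=\ep$ and $n_1=p$. The other $m_j$ have $\ep$-degree $0$, so they are distinct generators $\zeta_i$, and $n_j=1$ for $j\geq 2$. Thus $m=\ep^p\zeta_T$ with $|T|=\deg f-p\neq k_a$, and $m\in W$. $\Box$

\begin{theor}\label{t2} Let $K$ be an infinite field of characteristic $p>0$. If a variety $\MM$ of Novikov algebras contains $\LL$ and satisfies $f_a=0$ for infinitely many $a$, then $\MM$ is not finitely based. In particular, neither the $2p$-dimensional algebra $A$ nor the variety $\LL$ has a finite basis of identities.
\end{theor}
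\Proof Suppose that $\MM$ has a finite basis. We may take it to be multihomogeneous. Choose $a$ such that $f_a=0$ holds in $\MM$ and $pa+1$ exceeds the degrees of all elements of the basis. These elements are identities of $\LL$, so $B_a\in\MM$ by Lemma \ref{l5}. This contradicts Lemma \ref{l4}.

For $u\in A$ and $a\geq 1$, the element $\partial^au$ lies in the ideal $(\ep,\eta)$, and so $(\partial^au)^p=0$. Hence $A$ satisfies all the identities $f_a=0$. The last statement now follows from Corollary \ref{c1}. $\Box$

\section{Lowest forms of T-ideals}

From now on $K$ is infinite. Denote by $d(m)$ the number of differentiated factors of a monomial $m$. The {\em lowest form} of a nonzero polynomial is the sum of its terms with the least value of $d$. For a T-ideal $I$ of $F$ or $F_n$, let $\overline I$ be the span of the lowest forms of its nonzero multihomogeneous elements.

The multihomogeneous components of $F$ are finite dimensional, and the corresponding components of $I$ and $\overline I$ have equal dimensions. Hence
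\begin{equation}\label{f4}
I\subseteq I'\ \text{ and }\ \overline I=\overline{I'}\quad\text{imply}\quad I=I'.
\end{equation}

For $i,j,k\geq 1$ define a linear operator $\Delta_{i,k}^{[j]}$ on $R$ as follows. Given a monomial, choose $j$ of its differentiated factors belonging to the variable $x_i$, raise the order of each of them by $k$, and sum over all choices. The operator $\Delta_{i,k}=\Delta_{i,k}^{[1]}$ is a derivation.

\begin{lm}\label{l6} Let $I$ be a T-ideal of $F$. Then $\overline I$ is stable under

$(i)$ multiplication by monomials of weight $0$;

$(ii)$ substitutions of variables for variables;

$(iii)$ the operators $Z^j\Delta_{i,k}^{[j]}$, where $Z$ is a plain monomial of degree $k$.

The same holds for T-ideals of $F_n$ if only $x_1,\ldots,x_n$ are used.
\end{lm}
\Proof The operators in $(i)$ and $(ii)$ preserve $I$, by Lemma \ref{l1} and by definition. They preserve multihomogeneity and change $d$ by a constant. So they preserve $\overline I$.

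The element $u=Zx_i^{(k)}$ has weight $-1$. Let $E(f)$ be the coefficient of $t^j$ in $f(\ldots,x_i+tu,\ldots)$. The operator $E$ preserves $I$ and multihomogeneity. It replaces $j$ factors $x_i^{(a)}$ of a monomial by $\partial^au$ in all possible ways. For $a=0$ such a replacement increases $d$. For $a\geq 1$ we have
\[
\partial^au=Zx_i^{(a+k)}+(\text{monomials with at least two differentiated factors}).
\]
Hence $E(m)=Z^j\Delta_{i,k}^{[j]}(m)+(\text{monomials with $d>d(m)$})$. Thus $Z^j\Delta_{i,k}^{[j]}$ sends the lowest form of $f$ either to zero or to the lowest form of $E(f)$. $\Box$

In the rest of this section we fix a multilinear element $g(x_1,\ldots,x_e)\in F$ which is not an identity of $A$. Let $I_0$ be the T-ideal of $F$ generated by $g$.

By Lemma \ref{l2}, there are pairwise disjoint, possibly empty, subsets $T_1,\ldots,T_e$ of $\{1,\ldots,p\}$ with $\widehat g(|T_1|,\ldots,|T_e|)\neq 0$. Put
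\[
G(\la_1,\ldots,\la_p)=\la_1\ldots\la_p\ \widehat g\Big(\sum_{l\in T_1}\la_l,\ldots,\sum_{l\in T_e}\la_l\Big).
\]
This polynomial is homogeneous, and
\begin{equation}\label{f5}
G(1,\ldots,1)\neq 0.
\end{equation}
Let $\gi_n$ be the ideal of $K[\la_1,\ldots,\la_n]$ generated by all $G(\la_{i_1},\ldots,\la_{i_p})$ with distinct indices $i_1,\ldots,i_p$. If $n<p$, then $\gi_n=0$.

\begin{lm}\label{l7} Let $P\in\la_1\ldots\la_n\gi_n$ be homogeneous, let $y_1,\ldots,y_n$ be any variables, and let $M$ be a monomial such that $P\langle y_1,\ldots,y_n\rangle M$ has weight $-1$. Then $P\langle y_1,\ldots,y_n\rangle M\in\overline{I_0}$.
\end{lm}
\Proof Take distinct variables $z_1,z_2,\ldots$ different from $x_1,\ldots,x_n$; we may assume that $n\geq p$. Replace the $i$th argument of $g$ by $z_i\prod_{l\in T_i}x_l'$, and multiply the result by all $x_l'$ with $l\leq p$ and $l\notin T_1\cup\ldots\cup T_e$. We get a multilinear element of $I_0$ in which $x_1,\ldots,x_p$ are differentiated in every term. The sum of its terms with plain $z_1,\ldots,z_e$ is
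\[
G\langle x_1,\ldots,x_p\rangle z_1\ldots z_e.
\]
This sum is nonzero. So it is the lowest form, and it belongs to $\overline{I_0}$.

By linearity and symmetry, we may assume that
\[
P=G(\la_1,\ldots,\la_p)\la_1^{\beta_1}\ldots\la_n^{\beta_n},\qquad \beta_1,\ldots,\beta_n\geq 1.
\]
For each $i\leq p$ apply an operator $Z\Delta_{i,\beta_i}$ to the element above. For each $i>p$ multiply it by a monomial $Zx_i^{(\beta_i)}$ of weight $0$. Each time take $Z$ to be a product of distinct unused variables $z_l$. By Lemma \ref{l6},
\[
P\langle x_1,\ldots,x_n\rangle z_1\ldots z_{e'}\in\overline{I_0},\qquad e'=\deg P-n+1.
\]
The monomial $M$ has weight $-e'$. So (\ref{f1}) and parts $(i)$ and $(ii)$ of Lemma \ref{l6} finish the proof. $\Box$

Zeros of ideals will be taken over the algebraic closure of $K$.

\begin{lm}\label{l8} $(i)$ No zero of $\gi_n$ has $p$ equal nonzero coordinates.

$(ii)$ There are integers $r\geq p$ and $s\geq 2$ with $(\la_1\ldots\la_r)^{s-1}\in\gi_r$.
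\end{lm}
\Proof Part $(i)$ follows from (\ref{f5}) and the homogeneity of $G$.

Put $\delta=\deg G$. Suppose that the coordinates of a zero of $\gi_n$ take at least $p(\delta+1)$ different values. Choose $p$ disjoint sets of $\delta+1$ values each. Then $G$ vanishes on the Cartesian product of these sets, and so $G=0$, which is false. Thus there are fewer than $p(\delta+1)$ values. By $(i)$, each nonzero value occurs fewer than $p$ times. So for $r=p^2(\delta+1)$ every zero of $\gi_r$ has a zero coordinate. Now apply Hilbert's Nullstellensatz. $\Box$

Fix such $r$ and $s$. Call a factor {\em high} if its order is at least $s$, and {\em low} otherwise. Lemmas \ref{l7} and \ref{l8} give the following statement.

\begin{co}\label{c2} Every monomial of $F$ with at least $r$ high factors belongs to $\overline{I_0}$.
\end{co}

The next lemma is the point where (\ref{f5}) compensates for the vanishing of power sums in characteristic $p$.

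\begin{lm}\label{l9} Let $\{1,\ldots,h\}$ be partitioned into blocks. Let $\Pi$ be the unital subalgebra of $K[\la_1,\ldots,\la_h]$ generated by the power sums
\[
\pi_{b,k}=\sum_{j\in b}\la_j^k,
\]
where $b$ is a block and $s\leq k<s+h$. Then there is an integer $c$ such that
\[
K[\la_1,\ldots,\la_h]=\gi_h+\sum_{|\alpha|\leq c}\Pi\,\la^\alpha.
\]
\end{lm}
\Proof Consider a common zero of $\gi_h$ and all $\pi_{b,k}$. Let $\xi_1,\ldots,\xi_l$ be the different nonzero values of its coordinates in a block $b$, and let $n_1,\ldots,n_l$ be their multiplicities in this block. Then $l\leq h$ and
\[
n_1\xi_1^k+\ldots+n_l\xi_l^k=0,\qquad s\leq k<s+h.
\]
By the Vandermonde determinant, every $n_i$ is divisible by $p$. By Lemma \ref{l8}$(i)$, this is possible only for $l=0$. So the origin is the only common zero.

Therefore the homogeneous ideal generated by $\gi_h$ and the $\pi_{b,k}$ contains all monomials of degree greater than some $c$. The statement follows by induction on the degree. $\Box$

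\section{Specht varieties}

A quasi-ordered set is {\em well-quasi-ordered} if every infinite sequence in it has an infinite nondecreasing subsequence. Finite sets with the equality relation, the nonnegative integers, and finite products of well-quasi-ordered sets have this property. We use Higman's lemma \cite{Higman}: if $\Omega$ is well-quasi-ordered, then so is the set of finite words over $\Omega$, where $\omega_1\ldots\omega_l\preceq\omega_1'\ldots\omega_m'$ means that $\omega_i\preceq\omega'_{\sigma(i)}$ for all $i\leq l$ and some strictly increasing map $\sigma$.

\begin{pr}\label{p1} Let $g\in F$ be a multilinear element which is not an identity of $A$. Then every ascending chain of T-ideals of $F$ containing $g$ stabilizes.
\end{pr}
\Proof We keep the notation of Section 5. Let $I_0\subseteq I_1\subseteq\ldots$ be a chain of T-ideals, and put $J_l=\overline{I_l}$. By (\ref{f4}), it suffices to show that the chain of spaces $J_l$ stabilizes.

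{\em Step 1. Fixing the number of high factors.} Let $F^h$ be the span of the monomials of $F$ with exactly $h$ high factors, and let $F^{\geq h}=\sum_{h'\geq h}F^{h'}$. Let $J_l^h$ be the projection of $J_l\cap F^{\geq h}$ to $F^h$. Every $J_l$ contains $F^{\geq r}$ by Corollary \ref{c2}. So it suffices to prove that the chain $J_0^h\subseteq J_1^h\subseteq\ldots$ stabilizes for each fixed $h<r$.

Let $D_{i,k}$ be the derivation of $R$ which sends $x_i^{(a)}$ to $x_i^{(a+k)}$ for $a\geq s$ and kills all other indeterminates. These derivations commute with each other and with multiplication by low factors. If $k\geq s$, then $\Delta_{i,k}-D_{i,k}$ increases the number of high factors. Therefore, by Lemma \ref{l6}, every $J_l^h$ is stable under

$(a)$ multiplication by monomials of weight $0$ without high factors;

$(b)$ substitutions of variables for variables;

$(c)$ the operators $ZD_{i,k}$, where $k\geq s$ and $Z$ is a plain monomial of degree $k$.

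{\em Step 2. A spanning set.} Choose $c$ which satisfies Lemma \ref{l9} for all partitions of $\{1,\ldots,h\}$. Let $Q$ be the polynomial algebra in the indeterminates
\[
x_i^{(a)}\quad(0\leq a<s),\qquad t_{i,k}\quad(s\leq k<s+h),
\]
where $i\geq 1$, and put $\wt t_{i,k}=k$. Let $Q$ act on $R$ so that $x_i^{(a)}$ acts by multiplication and $t_{i,k}$ acts as $D_{i,k}$.

Let $U$ be the vector space whose basis consists of all triples $(\alpha,\mathbf i,\mu)$ of the following form. Here $\alpha=(\alpha_1,\ldots,\alpha_h)$ is a tuple of nonnegative integers with $|\alpha|\leq c$, $\mathbf i=(i_1\leq\ldots\leq i_h)$ is a tuple of positive integers, and $\mu$ is a monomial of $Q$ with
\begin{equation}\label{f6}
h(s-1)+|\alpha|+\wt\mu=-1.
\end{equation}
Define a linear map $\theta:U\to F^h$ by
\[
\theta(\alpha,\mathbf i,\mu)=\mu\cdot x_{i_1}^{(s+\alpha_1)}\ldots x_{i_h}^{(s+\alpha_h)}.
\]
We claim that
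\begin{equation}\label{f7}
F^h=\theta(U)+J_0^h.
\end{equation}

For $P\in K[\la_1,\ldots,\la_h]$ put
\[
\rho_{\mathbf i}(P)=(\la_1^s\ldots\la_h^sP)\langle x_{i_1},\ldots,x_{i_h}\rangle.
\]
Every monomial of $F^h$ has the form $M\rho_{\mathbf i}(\la^\gamma)$, where $M$ has only low factors. Partition $\{1,\ldots,h\}$ into the blocks on which $i_j$ is constant. If $b=\{j\mid i_j=i\}$ is a block and $k\geq s$, then
\[
D_{i,k}\,\rho_{\mathbf i}(P)=\rho_{\mathbf i}(\pi_{b,k}P).
\]
By Lemma \ref{l9}, we can write $\la^\gamma=P_0+P_1$ with $P_0\in\gi_h$ and $P_1\in\sum_{|\alpha|\leq c}\Pi\la^\alpha$, where all terms are homogeneous of degree $|\gamma|$. Then $M\rho_{\mathbf i}(P_0)\in J_0^h$ by Lemma \ref{l7}, and $M\rho_{\mathbf i}(P_1)\in\theta(U)$. This proves (\ref{f7}).

Put $W_l=\theta^{-1}(J_l^h)$. By (\ref{f7}), we have $J_l^h=\theta(W_l)+J_0^h$. It remains to show that the chain of spaces $W_l$ stabilizes.

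{\em Step 3. Operators on $U$.} Let $\sigma$ be a strictly increasing map of the positive integers into themselves. It acts on the tuples $\mathbf i$ and on the indices $i$ of the indeterminates of $Q$ and $R$. For a monomial $\nu\in Q$ of weight $0$ define an operator on $U$ by
\[
\Phi_{\sigma,\nu}(\alpha,\mathbf i,\mu)=(\alpha,\sigma(\mathbf i),\nu\,\sigma(\mu)).
\]
Then $\theta\Phi_{\sigma,\nu}(w)=\nu\cdot\sigma(\theta w)$ for all $w\in U$. By (\ref{f1}), the monomial $\nu$ is a product of monomials $Zt_{i,k}$, with $Z$ plain of degree $k$, and of a monomial of weight $0$ in low factors. Hence $(a)$--$(c)$ show that every $W_l$ is stable under $\Phi_{\sigma,\nu}$.

{\em Step 4. Leading terms.} The $i$th {\em column} of a triple $(\alpha,\mathbf i,\mu)$ is the vector which consists of the number $h_i=|\{j\mid i_j=i\}|$ and of the exponents in $\mu$ of all $x_i^{(a)}$ and $t_{i,k}$. Almost all columns are zero. A triple is determined by $\alpha$ and its columns.

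Fix a linear order on the finite set of tuples $\alpha$, and order the columns lexicographically. Compare two triples first by $\alpha$, and then by the last column in which they differ. This is a well-order on the basis of $U$, and every $\Phi_{\sigma,\nu}$ is strictly increasing for it.

Suppose that the chain $W_l$ does not stabilize. After passing to a subchain, all its inclusions are strict. Choose $w_l\in W_{l+1}\setminus W_l$ with the least possible leading triple $\tau_l$.

Introduce a partial order on columns: one column precedes another if their numbers $h_i$ are equal and each exponent of the first is at most the corresponding exponent of the second. Since $h_i\leq h$, this is a well-quasi-order. Apply Higman's lemma to the words formed by the columns of $\tau_l$, up to the last nonzero column. We obtain $l<m$ and a strictly increasing map $\sigma$ such that
\[
\tau_l=(\alpha,\mathbf i,\mu),\qquad \tau_m=(\alpha,\mathbf i',\mu')
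\]
have the same $\alpha$, and the $i$th column in the word of $\tau_l$ precedes the $\sigma(i)$th column of $\tau_m$ for every $i$. Extend $\sigma$ to a strictly increasing map on all positive integers. The numbers $h_i$ add up to $h$ in both triples, so $\sigma(\mathbf i)=\mathbf i'$. Moreover, $\mu'=\nu\,\sigma(\mu)$ for a monomial $\nu$, and $\wt\nu=0$ by (\ref{f6}).

The element $\Phi_{\sigma,\nu}(w_l)$ lies in $W_{l+1}\subseteq W_m$ and has the leading triple $\tau_m$. Subtracting a multiple of it from $w_m$, we get an element of $W_{m+1}\setminus W_m$ with a smaller leading triple. This is a contradiction. $\Box$

\begin{theor}\label{t3} Let $K$ be an infinite field of characteristic $p>0$. For a variety $\MM$ of Novikov algebras over $K$ the following conditions are equivalent:

$(i)$ $\MM$ has the Specht property;

$(ii)$ $\MM$ does not contain $\LL$;

$(iii)$ some multilinear identity of $\MM$ fails in $A$.

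The variety $\LL$ is the only limit variety of Novikov algebras over $K$.
\end{theor}
\Proof Theorem \ref{t2} shows that $(i)$ implies $(ii)$. Conditions $(ii)$ and $(iii)$ are equivalent by Corollary \ref{c1}. Suppose that a multilinear identity $g$ of $\MM$ fails in $A$. By Proposition \ref{p1}, every T-ideal containing $g$ is generated by $g$ and finitely many other elements. This gives $(i)$.

The variety $\LL$ is not finitely based, and its proper subvarieties satisfy $(ii)$. So it is a limit variety. Any limit variety violates $(i)$, and therefore contains $\LL$. Since $\LL$ is not finitely based, this inclusion cannot be proper. $\Box$

Together with Lemmas \ref{l2} and \ref{l3}, the theorem reduces the Specht property to a finite computation for each defining identity.

\begin{co}\label{c3} A variety of Novikov algebras defined by a set $\Sigma$ of multihomogeneous identities has the Specht property if and only if, for some $f\in\Sigma$, the symbol of $\widetilde f$ is nonzero at a tuple of nonnegative integers with sum at most $p$.
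\end{co}

\begin{co}\label{c4} Let $m\geq 2$. The variety of Novikov algebras defined by

$(i)$ $N^{[m]}=0$ has the Specht property if and only if $m\leq p+1$;

$(ii)$ $N^{(m)}=0$ has the Specht property if and only if $2^{m-1}\leq p$;

$(iii)$ $x^{[m]}=0$ has the Specht property if and only if $m\leq p$.
\end{co}
\Proof In case $(i)$ the symbol is $\la_2\ldots\la_m$, and Corollary \ref{c3} applies directly.

In case $(ii)$, notice that $A^{(m)}$ is spanned by monomials of degree at least $2^{m-1}$. So $A^{(m)}=0$ if $2^{m-1}>p$. Let $v_m$ be the value at $(0,1,0,1,\ldots,0,1)$ of the symbol of the multilinear identity of solvability of length $m$. The sum of this tuple is $2^{m-1}$. We have $v_1=1$ and $v_{l+1}=2^{l-1}v_l^2$. Hence $v_m\neq 0$ if $2^{m-1}\leq p$.

In case $(iii)$ the symbol of the complete linearization is
\[
(m-1)!\sum_{i=1}^m\prod_{j\neq i}\la_j.
\]
It is zero if $m>p$. If $m\leq p$, then it is nonzero at $(0,1,\ldots,1)$. $\Box$

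{\em Example 1}. Consider the Novikov algebras of dimension $p$ obtained from $K[t]/(t^p)$ with $\partial=d/dt$ and from $K[t]/(t^p-1)$ with $\partial=t\,d/dt$. The first satisfies the multilinear identity $x^{(p)}z_1\ldots z_p=0$, which fails in $A$. So it generates a variety with the Specht property. By (\ref{f2}), the symbols of the multilinear identities of the second algebra vanish at all integer points. So the variety generated by the second algebra contains $\LL$ and does not have the Specht property.

\section{Identities in finitely many variables}

The number of variables in the identities $f_a$ is unbounded. In this section we show that this cannot be avoided.

Fix $n$. Order the indeterminates so that $x_i^{(a)}>x_l^{(b)}$ if $i>l$, or if $i=l$ and $a>b$. Order monomials lexicographically; this order is compatible with multiplication. To compare two monomials of the same multidegree, one lists the orders of the factors of $x_n$ in nonincreasing order and compares the two lists lexicographically, then does the same for $x_{n-1}$, and so on.

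For a T-ideal $I$ of $F_n$, let $\lmn(I)$ be the set of leading monomials of the nonzero multihomogeneous elements of $\overline I$. By (\ref{f4}) and the finite dimensionality of multihomogeneous components, a strict inclusion of T-ideals gives a strict inclusion of these sets. By Lemma \ref{l6}, the set $\lmn(I)$ is closed under multiplication by monomials of weight $0$.

Suppose that a monomial $m$ has exactly $j\geq 1$ factors of the variable $x_i$ of order at least $a$, where $a\geq 2$. Let $m^*$ be obtained by raising the order of each of these factors by $1$. We call the passage from $m$ to $m^*$ a {\em lift of size} $j$.

\begin{lm}\label{l10} If $m\in\lmn(I)$ and $m^*$ is obtained from $m$ by a lift of size $j$, then $z^jm^*\in\lmn(I)$ for every $z\in\{x_1,\ldots,x_n\}$.
\end{lm}
\Proof Let $f\in\overline I$ be multihomogeneous with the leading monomial $m$. By Lemma \ref{l6}, we have $z^j\Delta_{i,1}^{[j]}(f)\in\overline I$. So it suffices to show that $m^*$ is the leading monomial of $\Delta_{i,1}^{[j]}(f)$.

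Let $a_1\geq a_2\geq\ldots$ be the orders of the factors of $x_i$ in a monomial of $f$. If $j$ of them are raised by $1$, then the sum of the $l$ largest orders grows by at most $\min(l,j)$. So the new list is lexicographically at most
\[
(a_1+1,\ldots,a_j+1,a_{j+1},\ldots).
\]
Adding $1$ to the first $j$ entries preserves the lexicographic order, and the lists of the other variables do not change. Hence every monomial of $f$ smaller than $m$ gives only monomials smaller than $m^*$, and $m$ gives only monomials not exceeding $m^*$.

In $m$ itself, the $j$ largest orders are strictly greater than the remaining ones. Their sum grows by $j$ only when exactly these factors are raised. Thus $m^*$ occurs in $\Delta_{i,1}^{[j]}(m)$ with coefficient $1$. $\Box$

Write $m\to m'$ if $m'$ can be obtained from $m$ by the operations $m\mapsto z^jm^*$ of Lemma \ref{l10} and by multiplications by monomials of weight $0$.

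\begin{lm}\label{l11} Every infinite sequence of monomials of $F_n$ contains a term $m$ and a later term $m'$ with $m\to m'$.
\end{lm}
\Proof Let $c_{i,a}(m)$ be the exponent of $x_i^{(a)}$ in $m$, and let $q(m)$ be the number of factors of $m$ of order at least $2$.

{\em Case 1. The numbers $q(m)$ are unbounded.} Pass to a subsequence on which $q$ strictly increases. For each $i$ consider the numbers $c_{i,0},c_{i,1}$ and the word $c_{i,2}c_{i,3}\ldots$, cut after its last nonzero letter. By Higman's lemma, we may assume that all these data are nondecreasing along the sequence. Let $m$ be the first term, and let $m'$ be a later term with $q(m')\geq(n+1)q(m)$.

For each $i$ there is a strictly increasing map $\sigma_i$, with arguments and values at least $2$, such that $c_{i,a}(m)\leq c_{i,\sigma_i(a)}(m')$. Replace every factor $x_i^{(a)}$ of $m$ with $a\geq 2$ by $x_i^{(\sigma_i(a))}$. The resulting monomial $m_0$ divides $m'$. The function $\sigma_i(a)-a$ is nonnegative and nondecreasing. So $m_0$ is obtained from $m$ by a sequence of lifts, of some sizes $j_1,\ldots,j_l\leq q(m)$.

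The monomial $M=m'/m_0$ has weight $-(j_1+\ldots+j_l)$, and it has at least $nq(m)$ factors of positive weight. Hence it has at least $j_1+\ldots+j_l+nq(m)$ plain factors. Among any $nq(m)$ plain factors some variable occurs at least $q(m)$ times. So we can successively choose variables $z_1,\ldots,z_l$ such that $z_1^{j_1}\ldots z_l^{j_l}$ divides $M$. The quotient has weight $0$. Thus $m\to m'$.

{\em Case 2. The numbers $q(m)$ are bounded.} We may assume that each variable $x_i$ has the same number $q_i$ of factors of order at least $2$ in all terms. Let $a_{i,1}\geq\ldots\geq a_{i,q_i}$ be their orders. Put $a_{i,q_i+1}=1$ and $b_{i,j}=a_{i,j}-a_{i,j+1}$ for $1\leq j\leq q_i$. Put $L=(q_1+\ldots+q_n)!$. Passing to a subsequence, we may assume that each of the finitely many numbers $b_{i,j}$, $c_{i,0}$, $c_{i,1}$ is nondecreasing and constant modulo $L$. We may also assume that each $b_{i,j}$ is either always zero or always positive. Let $m$ and $m'$ be the first two terms.

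If $b_{i,j}>0$, then the $j$ largest factors of $x_i$ admit a lift of size $j$. This lift increases $b_{i,j}$ by $1$ and leaves the other differences unchanged. Apply it $b_{i,j}(m')-b_{i,j}(m)$ times, for all $i$ and $j$. We obtain a monomial $m_0$ with
\[
m'=m_0\prod_{i=1}^n x_i^{e_i}(x_i')^{e_i'},\qquad e_i=c_{i,0}(m')-c_{i,0}(m),\quad e_i'\geq 0.
\]
Comparing weights, we see that $e_1+\ldots+e_n$ is the sum of the sizes of all the lifts used. The number of lifts for each pair $(i,j)$ is divisible by $L$. So the lifts can be divided into groups, each of total size $L$. Every $e_i$ is also divisible by $L$. Use $z=x_i$ in the lifts of $e_i/L$ of these groups, and then multiply by $\prod(x_i')^{e_i'}$. This gives $m\to m'$. $\Box$

\begin{theor}\label{t4} Let $K$ be an infinite field of characteristic $p>0$. Every free Novikov algebra of finite rank over $K$ satisfies the ascending chain condition for T-ideals. Consequently, a variety of Novikov algebras over $K$ is finitely based if and only if it can be defined by identities in finitely many variables.
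\end{theor}
\Proof Suppose that $I_1\subset I_2\subset\ldots$ is a strictly ascending chain of T-ideals of $F_n$. Choose $m_l\in\lmn(I_{l+1})\setminus\lmn(I_l)$. By Lemma \ref{l11}, we have $m_l\to m_k$ for some $l<k$. By Lemma \ref{l10},
\[
m_k\in\lmn(I_{l+1})\subseteq\lmn(I_k),
\]
which is a contradiction.

Thus the T-ideal of $F_n$ generated by any set of identities in $x_1,\ldots,x_n$ is generated by a finite subset of them. This subset defines the same variety. The converse is obvious. $\Box$

\end{document}
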